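\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[tmargin=1.25in,bmargin=1.25in,lmargin=1.1in,rmargin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sn}{{(n)}}
\newcommand{\ind}{\mathbf{1}}
\def\QED{\hfill $\Box$\medskip}

\begin{document}

\title{A short proof of the functional CLT for partial traces of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Nagel's functional central limit theorem for the partial sums of the diagonal of $f(Z)$, where $Z$ is an orthogonally or unitarily invariant random matrix. Given the eigenvalues, the diagonal entries are exchangeable, so the main point is to show that the sum of their squared deviations concentrates. This follows from a one-sided inequality, obtained by conditioning on one row of the eigenvector matrix. The only integrals needed are the second and fourth moments of a quadratic form on the sphere.
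\end{abstract}

\section{Introduction}

Let $Z$ be a random $n\times n$ matrix, real symmetric or complex Hermitian, whose eigenvectors are Haar distributed and independent of its eigenvalues $\lambda_1,\dots,\lambda_n$. For many such ensembles and regular test functions $f$, the linear statistic $\tr f(Z)=\sum_k f(\lambda_k)$ has Gaussian fluctuations of order one, see \cite{Joh98,PS11}. A single entry $f(Z)_{1,1}$ has Gaussian fluctuations of order $n^{-1/2}$, which are caused by the eigenvectors. Both effects are visible in the partial trace
\begin{align}\label{partialtrace}
X_t^\sn(f)=\sum_{i=1}^{\lfloor tn\rfloor} f(Z)_{i,i},\qquad 0\le t\le 1 .
\end{align}
Nagel \cite{Nag18} proved that, after centering, this process converges to the sum of a Brownian bridge and an independent linear function with Gaussian slope. The aim of this note is a short proof of his result, restated below as Theorem \ref{thm:main}.

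The difficult part is the Brownian bridge. In \cite{Nag18} it is deduced from the theorem of Donati-Martin and Rouault \cite{DMR12} on the two-parameter process of block sums of the squared moduli of a Haar matrix. That theorem rests on cumulant estimates of all orders, which use \cite{MSS07}. A subordination argument then covers step functions $f$, and a maximal inequality and a covariance computation extend the result to general $f$.

We work with the given $f$ from the start and use none of these results. Fix the eigenvalues and let $\xi_1,\dots,\xi_n$ be the diagonal entries of $f(Z)$, minus their average. They are exchangeable and add up to zero. The partial sums of such variables approach a Brownian bridge if the summands are small and $\sum_i\xi_i^2$ is nearly constant. Our main observation is that, conditionally on the first row of the eigenvector matrix, the mean of $\xi_2^2+\dots+\xi_n^2$ is bounded by a \emph{deterministic} number, and that this number is asymptotically equal to the unconditional mean. Concentration of $\sum_i\xi_i^2$ follows at once. No mixed moments of different rows have to be evaluated, and the real and complex cases are treated together.

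Several ingredients come from earlier work. The invariance principle for exchangeable variables is classical, see \cite[Theorem 24.2]{Bil68} and \cite{Ros64,Kal73}. We include a proof of the version we need. It attaches independent uniform labels to the summands, a device from sampling theory \cite{Haj60} which is applied to Haar matrices in \cite[Sections 4 and 5.1]{BDMR14}. Closest in spirit to our approach is D'Aristotile \cite{DA00}, who used exchangeability, sign symmetry and moments up to order four to obtain a Brownian motion from the diagonal of a Haar matrix itself. Exchangeability of the $\xi_i$ is also noted in \cite{Nag18}, where it serves for the maximal inequality, and our passage from fixed to random eigenvalues follows that paper. Among other methods, Rains \cite{Rai98} treated real symmetric matrices under stronger moment conditions by means of zonal polynomials. Meckes and Meckes \cite{MM17} used Stein's method to obtain Gaussian approximations, with rates, for finitely many linear functionals of a matrix with prescribed spectrum.

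Section \ref{sec:results} contains the assumptions and the statements. The theorems are proved in Section \ref{sec:proofs}, using a moment estimate which is established in Section \ref{sec:moments}.

\section{Random ensembles and main results}\label{sec:results}

Write $Z=U\Lambda U^*$, where $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ and $U$ is orthogonal ($\beta=1$) or unitary ($\beta=2$). The dependence on $n$ is often suppressed. We put $\beta'=\beta/2\in\{\frac12,1\}$ and $\hat\mu^\sn=\frac1n\sum_k\delta_{\lambda_k}$, and abbreviate $\int f\,d\mu$ by $\mu(f)$. Processes are random elements of the Skorokhod space $\mathcal D[0,1]$, the arrow $\Rightarrow$ denotes convergence in distribution as $n\to\infty$, and $B$ is a standard Brownian bridge.

\subsection{Assumptions}

Let $f:\mathbb R\to\mathbb R$ be measurable. The hypotheses are those of \cite{Nag18}.
\begin{itemize}
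\item[(A1)] $U$ has the Haar distribution on the orthogonal or unitary group and is independent of $\Lambda$.
\item[(A2)] For a deterministic probability measure $\nu$ with $\nu(f^2)<\infty$, almost surely $\hat\mu^\sn\to\nu$ weakly, $\hat\mu^\sn(f)\to\nu(f)$ and $\hat\mu^\sn(f^2)\to\nu(f^2)$.
\item[(A3)] $\zeta_n:=\tr f(Z)-\E[\tr f(Z)]\Rightarrow\zeta\sim\mathcal N(0,\sigma_1^2(f))$, where $\sigma_1^2(f)\in[0,\infty)$.
\end{itemize}
The expectations used for centering, here and in Theorem \ref{thm:main}, are understood to exist. By (A1) we can write $\P=\P_H\otimes\P_\Lambda$, where $\P_H$ governs the eigenvectors and $\P_\Lambda$ the eigenvalues. The corresponding expectations are $\E_H$ and $\E_\Lambda$. Finally, set
\begin{align*}
\sigma_0^2(f)=\frac{1}{\beta'}\big(\nu(f^2)-\nu(f)^2\big).
\end{align*}

\subsection{Results}

The following is the main theorem of \cite{Nag18}, where it is Theorem 2.2.

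\begin{thm}\label{thm:main}
Assume (A1), (A2) and (A3), and let $\mathcal X_t^\sn(f)=X_t^\sn(f)-\E[X_t^\sn(f)]$. Then $\mathcal X^\sn(f)\Rightarrow\mathcal X(f)$, where $\mathcal X(f)$ is the continuous centered Gaussian process with
\begin{align*}
\operatorname{Cov}(\mathcal X_s(f),\mathcal X_t(f))=(s\wedge t-st)\,\sigma_0^2(f)+st\,\sigma_1^2(f).
\end{align*}
\end{thm}

To separate the two sources of randomness, let
\begin{align}\label{defW}
A_n=f(\Lambda)-\hat\mu^\sn(f)I,\qquad
\mathcal W_t^\sn=\sum_{i=1}^{\lfloor tn\rfloor}(UA_nU^*)_{i,i}.
\end{align}
Then $X_t^\sn(f)=\mathcal W^\sn_t+\frac{\lfloor tn\rfloor}{n}\tr f(Z)$. Since $\tr A_n=0$ and $\E_H[|U_{i,k}|^2]=1/n$, we have $\E_H[\mathcal W_t^\sn]=0$, and therefore
\begin{align}\label{decomposition}
\mathcal X_t^\sn(f)=\mathcal W_t^\sn+\frac{\lfloor tn\rfloor}{n}\,\zeta_n .
\end{align}
The first summand is handled by a statement about deterministic matrices.

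\begin{thm}\label{thm:bridge}
Let $U$ be Haar distributed, and let $A_n$ be any deterministic real diagonal $n\times n$ matrices with
\begin{align*}
\tr A_n=0,\qquad v_n:=\frac{\tr A_n^2}{\beta' n}\longrightarrow\sigma^2\in[0,\infty).
\end{align*}
Then the process $\mathcal W^\sn$ in \eqref{defW} satisfies $\mathcal W^\sn\Rightarrow\sigma B$.
\end{thm}

\begin{remark}\label{rem}
Theorem \ref{thm:bridge} contains the quenched limit theorem \cite[Theorem 2.3]{Nag18}, see \eqref{quenched} below. By scaling, it also gives $v_n^{-1/2}\mathcal W^\sn\Rightarrow B$ for every sequence of nonzero traceless real diagonal matrices, with no condition on their spectra. In particular, the weak convergence in (A2) is never used. For Theorem \ref{thm:main} it is even enough that $\hat\mu^\sn(f)$ and $\hat\mu^\sn(f^2)$ converge in probability: every subsequence then has a further subsequence along which they converge almost surely, and the proof applies along the latter.
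\end{remark}

\section{Proofs}\label{sec:proofs}

We use three textbook facts on weak convergence, from \cite[Theorem 13.5, Section 14 and Theorem 2.8]{Bil99} respectively. In the first two, $H^\sn$ and $H$ are processes in $\mathcal D[0,1]$ and $H$ has continuous paths.
\begin{itemize}
\item[(F1)] If the finite dimensional distributions of $H^\sn$ converge to those of $H$, and $\E[(H^\sn_s-H^\sn_r)^2(H^\sn_t-H^\sn_s)^2]\le K(t-r)^2$ for a constant $K$, all $n$ and all $r\le s\le t$, then $H^\sn\Rightarrow H$.
\item[(F2)] If $H^\sn\Rightarrow H$, and $\tau_n:[0,1]\to[0,1]$ are random, nondecreasing and right-continuous with $\sup_t|\tau_n(t)-t|\to0$ in probability, then $H^\sn\circ\tau_n\Rightarrow H$.
\item[(F3)] On a product of two separable metric spaces, weak convergence follows from convergence of the probabilities of all rectangles whose sides are continuity sets for the limiting marginals.
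\end{itemize}

\subsection{Proof of Theorem \ref{thm:bridge}}

Let $\xi_i=(UA_nU^*)_{i,i}$ and $Q_n=\sum_{i=1}^n\xi_i^2$. The $\xi_i$ add up to $\tr A_n=0$. They are exchangeable, because permuting the rows of $U$ preserves its distribution. The only further information we need about them is the next lemma, proved in Section \ref{sec:moments}.

\begin{lem}\label{lem:moments}
For $n\ge2$,
\begin{align*}
\E\Big[\sum_{i=1}^n\xi_i^4\Big]\le\frac{15\,v_n^2}{n},\qquad
\E\big[(Q_n-v_n)^2\big]\le\frac{17\,v_n^2}{n}.
\end{align*}
\end{lem}

Theorem \ref{thm:bridge} is now immediate from the following form of the classical invariance principle.

\begin{lem}\label{lem:exchangeable}
For each $n$, let $\xi_1,\dots,\xi_n$ be exchangeable random variables, depending on $n$, with finite fourth moments and $\sum_i\xi_i=0$. If $Q_n=\sum_i\xi_i^2\to\sigma^2$ in $L^2$ and $\E[\sum_i\xi_i^4]\to0$, then $\big(\sum_{i\le \lfloor tn\rfloor}\xi_i\big)_{t\in[0,1]}\Rightarrow\sigma B$.
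\end{lem}

\noindent\textbf{Proof:} Take $T_1,T_2,\dots$ independent and uniform on $[0,1]$, independent of the $\xi_i$, and put
\begin{align*}
H_t^\sn=\sum_{i=1}^n\xi_i\ind_{\{T_i\le t\}}=\sum_{i=1}^n\xi_i\big(\ind_{\{T_i\le t\}}-t\big).
\end{align*}
Let $\pi$ be the permutation with $T_{\pi(1)}<\dots<T_{\pi(n)}$. Set $\tau_n(t)=T_{\pi(\lfloor tn\rfloor)}$ for $t\ge 1/n$ and $\tau_n(t)=0$ otherwise. Then $H^\sn_{\tau_n(t)}=\sum_{i\le\lfloor tn\rfloor}\xi_{\pi(i)}$, and by exchangeability this process has the same law as the one in the lemma. The Glivenko--Cantelli theorem gives $\sup_t|\tau_n(t)-t|\to0$. By (F2) it suffices to show $H^\sn\Rightarrow\sigma B$, and we check the two conditions of (F1).

A linear combination $\sum_j\theta_jH^\sn_{t_j}$ equals $\sum_i\xi_i\eta_i$, where the $\eta_i=\sum_j\theta_j(\ind_{\{T_i\le t_j\}}-t_j)$ are i.i.d., bounded and centered, with variance $\rho^2=\operatorname{Var}(\sum_j\theta_jB_{t_j})$. Their characteristic function satisfies $|\varphi(x)-e^{-\rho^2x^2/2}|\le c|x|^3$ for some $c$ and all real $x$. Conditioning on the $\xi_i$ and comparing the products factor by factor, we get
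\begin{align*}
\Big|\E\big[e^{\mathrm i\sum_i\xi_i\eta_i}\big]-\E\big[e^{-\rho^2Q_n/2}\big]\Big|
\le c\,\E\Big[\sum_i|\xi_i|^3\Big]
\le c\Big(\E[Q_n]\,\E\Big[\sum_i\xi_i^4\Big]\Big)^{1/2}\longrightarrow0 .
\end{align*}
As $\E[e^{-\rho^2Q_n/2}]\to e^{-\rho^2\sigma^2/2}$, the finite dimensional distributions converge.

For $r\le s\le t$ let $p=s-r$, $q=t-s$, $Y=\ind_{\{r<T_1\le s\}}-p$ and $Y'=\ind_{\{s<T_1\le t\}}-q$. Given the $\xi_i$, the terms of $H^\sn$ are independent and centered, so the conditional expectation of $(H^\sn_s-H^\sn_r)^2(H^\sn_t-H^\sn_s)^2$ is
\begin{align*}
\E[Y^2Y'^2]\sum_i\xi_i^4+\big(\E[Y^2]\,\E[Y'^2]+2\,\E[YY']^2\big)\sum_{i\ne j}\xi_i^2\xi_j^2 .
\end{align*}
Both coefficients are at most $3pq$, since $\E[Y^2Y'^2]\le pq^2+qp^2+p^2q^2$ and $\E[YY']^2\le\E[Y^2]\,\E[Y'^2]\le pq$. The whole expression is thus at most $3(t-r)^2Q_n^2$, and (F1) applies with $K=3\sup_n\E[Q_n^2]<\infty$. \QED

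\subsection{Proof of Theorem \ref{thm:main}}

For the matrices $A_n$ in \eqref{defW}, assumption (A2) gives $v_n=(\hat\mu^\sn(f^2)-\hat\mu^\sn(f)^2)/\beta'\to\sigma_0^2(f)$ almost surely. By Theorem \ref{thm:bridge}, for $\P_\Lambda$-almost every sequence of eigenvalues,
\begin{align}\label{quenched}
\mathcal W^\sn\Rightarrow\sigma_0(f)B\qquad\text{under }\P_H .
\end{align}
Let $E\subset\mathcal D[0,1]$ and $J\subset\mathbb R$ be continuity sets for $\sigma_0(f)B$ and $\zeta$. Since $\zeta_n$ depends only on $\Lambda$, bounded convergence and (A3) yield
\begin{align*}
\P(\mathcal W^\sn\in E,\,\zeta_n\in J)=\E_\Lambda\big[\P_H(\mathcal W^\sn\in E)\,\ind_{\{\zeta_n\in J\}}\big]\longrightarrow\P(\sigma_0(f)B\in E)\,\P(\zeta\in J).
\end{align*}
By (F3), $(\mathcal W^\sn,\zeta_n)\Rightarrow(\sigma_0(f)B,\zeta)$ with $B$ and $\zeta$ independent. Replacing $\lfloor tn\rfloor/n$ by $t$ in \eqref{decomposition} causes a uniform error of at most $|\zeta_n|/n$, which tends to zero in probability. The continuous mapping theorem then gives
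\begin{align*}
\mathcal X^\sn(f)\Rightarrow\big(\sigma_0(f)B_t+t\zeta\big)_{t\in[0,1]} .
\end{align*}
This is a continuous centered Gaussian process with the stated covariance. \QED

\section{Calculation of the moments}\label{sec:moments}

It remains to prove Lemma \ref{lem:moments}. We write $A=A_n$ and $v=v_n$, so that $\tr A^2=\beta'nv$. With $u_i=U^*e_i$ we have $\xi_i=u_i^*Au_i$. By invariance of the Haar measure, $u_1$ is uniform on the unit sphere and, given $u_1$, each $u_j$ with $j\ge2$ is uniform on the unit sphere of $u_1^\perp$.

\emph{One vector.} Let $g$ be a vector in $\mathbb R^m$ ($\beta=1$) or $\mathbb C^m$ ($\beta=2$) whose real coordinates are independent $\mathcal N(0,\frac12)$ variables. Then $u=g/|g|$ is uniform on the sphere and independent of $|g|$. The $|g_k|^2$ are independent $\operatorname{Gamma}(\beta')$ variables, with mean $\beta'$, variance $\beta'$ and fourth cumulant $6\beta'$. If $C$ is real symmetric or Hermitian, respectively, with eigenvalues $c_1,\dots,c_m$, then diagonalizing $C$ gives
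\begin{align*}
\E[(u^*Cu)^\ell]=\frac{\E\big[(\sum_kc_k|g_k|^2)^\ell\big]}{\E[|g|^{2\ell}]},\qquad \ell=1,2,\dots
\end{align*}
For $\ell=2$ this reads
\begin{align}\label{second}
\E[(u^*Cu)^2]=\frac{\tr C^2+\beta'(\tr C)^2}{m(\beta'm+1)} .
\end{align}
Now take $C=A$, which is traceless. From \eqref{second}, and from the case $\ell=4$ together with $\E[|g|^8]\ge(\beta'n)^4$ and $\tr A^4\le(\tr A^2)^2$, we obtain
\begin{align}\label{onevector}
\E[Q_n]=v-\frac{v}{\beta'n+1},\qquad
\E[\xi_1^4]\le\frac{3(\beta'\tr A^2)^2+6\beta'\tr A^4}{(\beta'n)^4}\le\frac{15\,v^2}{n^2}.
\end{align}
This proves the first bound of the lemma.

\emph{The remaining vectors.} Condition on $u_1$. In an orthonormal basis beginning with $u_1$, the matrix $A$ takes the form
\begin{align*}
\begin{pmatrix}\xi_1&w^*\\ w&C\end{pmatrix},
\end{align*}
where $C$ is the compression of $A$ to $u_1^\perp$. Since $\tr C=-\xi_1$ and $\beta'\le1$,
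\begin{align*}
\tr C^2+\beta'(\tr C)^2\le\tr C^2+\xi_1^2\le\tr A^2 .
\end{align*}
Applying \eqref{second} with $m=n-1$ to each of $u_2,\dots,u_n$, we arrive at the key inequality
\begin{align}\label{key}
\E\big[\xi_2^2+\dots+\xi_n^2\,\big|\,u_1\big]\le\frac{\tr A^2}{\beta'(n-1)+1}\le v .
\end{align}
By exchangeability and \eqref{key}, $\E[Q_n^2]=n\,\E[\xi_1^2Q_n]\le n\,\E[\xi_1^4]+v\,\E[Q_n]$. With \eqref{onevector} we conclude that
\begin{align*}
\E\big[(Q_n-v)^2\big]\le n\,\E[\xi_1^4]+v\big(v-\E[Q_n]\big)\le\frac{15\,v^2}{n}+\frac{v^2}{\beta'n+1}\le\frac{17\,v^2}{n},
\end{align*}
which is the second bound. \QED

\end{document}
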